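\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[a4paper,margin=2.5cm]{geometry}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cN{\mathcal N}
\def\He{\mathrm{He}_3}
\def\KL{\mathrm{KL}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Spectral Construction of Hard Fields: NP-Hardness in the Low-Temperature Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that at every inverse temperature $\beta>1$, a typical instance of the Sherrington--Kirkpatrick model is NP-hard to sample under a worst-case external field of size at most $n^{-1/50}$ per site. It is also NP-hard to sample within relative entropy $n^{1-c}$, to estimate the free energy within $n^{1-c}$ and, at zero temperature, to come within $n^{1-c}$ of the ground state energy. The first two of these approximation problems are solvable in polynomial time when $\beta<1$, so their computational threshold is the spin glass transition. The hard fields are cubic polynomials in the top eigenvectors of the interaction matrix. We show that, as a consequence of full replica symmetry breaking, the Gibbs measure responds to such a field by maximizing the polynomial over the sphere.
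\end{abstract}

\section{Introduction}
This paper concerns the complexity of the Sherrington--Kirkpatrick (SK) model below its critical temperature. Let $W$ be an $n\times n$ GOE matrix: it is symmetric, with independent entries $W_{ij}\sim\cN(0,(1+\delta_{ij})/n)$ for $i\le j$. Given a field $h\in\RR^n$ and an inverse temperature $\beta$, the Hamiltonian and the Gibbs measure on $\{\pm1\}^n$ are
\begin{equation}\label{eq:model}
H_h(x)=\tfrac12\ip{x}{Wx}+\ip hx,\qquad \nu_h(x)\propto e^{\beta H_h(x)} .
\end{equation}

Eldan, Koehler and Zeitouni \cite{EKZ} showed that for $\beta<1/4$ and typical $W$, the Glauber dynamics samples $\nu_h$ in polynomial time. Their condition involves only the spectrum of $W$, so it holds for all fields at once, including fields chosen after seeing $W$. The range of $\beta$ was enlarged in \cite{AKV,Wang,BLO}. For $h=0$, polynomial-time sampling is now known for all $\beta<1$ \cite{OAIgap,LSS,DHMR}.

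Sampling is believed to be hard when $\beta>1$, but the evidence is of a limited kind. Algorithms that are stable under perturbations of $W$ fail \cite{EMS22}, and the Glauber dynamics mixes slowly for large $\beta$ \cite{Sellke}. These results concern particular classes of algorithms. Computing the partition function \emph{exactly} is hard on average \cite{GK}, but that is so at high temperature as well. Hardness beyond the spectral condition of \cite{EKZ} is known \cite{Kunisky,GKK}, but only for specially constructed interactions. The obstacle to a reduction from NP is that a random matrix seems to leave no room in which to write down an instance.

Our main result is that a very weak field leaves enough room. \emph{For every $\beta>1$, unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples $\nu_h$ for typical $W$ and all $h$ with $|h|_\infty\le n^{-1/50}$.} The same is true of rather crude approximations of the measure, of its free energy and of its ground state energy. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, unlimited preprocessing of $W$ does not help. In particular, no algorithm extends the field-uniform guarantee of \cite{EKZ} into the spin glass phase. We also show that the approximate versions of sampling and counting are easy for every $\beta<1$. We are not aware of an earlier NP-hardness result for sampling or approximation with typical SK couplings. The closest in form are the hardness results for decoding and for lattice problems with preprocessing \cite{BN,Mic}. There, too, only a linear term varies, but the fixed part is designed for the purpose.

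The construction is short. Let $u_1,\dots,u_k$ be the top eigenvectors of $W$, where $k$ is a small power of $n$, and let $T$ be a multilinear cubic form on $\RR^k$. We take
\[
h_i=\kappa\,T\big(\sqrt n\,u_1(i),\dots,\sqrt n\,u_k(i)\big)
\]
with $\kappa$ polynomially small. We prove that for $x\sim\nu_h$, the direction of the vector $(\ip{u_a}{x})_{a\le k}$ nearly maximizes $|T|$ on the unit sphere. That maximization problem is NP-hard \cite{MS,Nesterov}.

The mechanism is the following. Suppose that the system acquires a correlation $r$ with a combination $z=\sqrt n\sum_a\theta_au_a$, where $|\theta|=1$. Since spins saturate, it then also acquires a correlation of order $r^3$ with the Hermite polynomial $\He(z)=z^3-3z$, and so it gains about $\kappa|T(\theta)|r^3$ per site from the field. When $\beta<1$ this costs order $r^2$, and nothing happens. When $\beta>1$ we show that the cost is $O(r^7)$. The net gain is then at least of order $(\kappa|T(\theta)|)^{7/4}$, which dominates every other effect of the field, as these are quadratic in its size.

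The bound on the cost uses the theorems of Lopatto \cite{Lopatto} and H.-B.~Chen \cite{ChenHB} that the support of the Parisi measure is an interval. Its proof adapts the incremental constructions of \cite{Subag,Montanari,EMS21} and the conditioning technique of \cite{Bolthausen}. Quantitative forms of the Parisi formula and of these constructions appear in \cite{AL,HCKO}; we prove the version that we need.

Section~\ref{sec:encoding} states and proves the encoding result, Theorem~\ref{thm:encode}. Section~\ref{sec:hard} derives the hardness statements, Theorem~\ref{thm:hard}. Section~\ref{sec:high} treats $\beta<1$, and Section~\ref{sec:examples} gives examples and describes what remains open. Appendix~\ref{app} contains an estimate on the Parisi PDE.

\section{Encoding a cubic form}\label{sec:encoding}
For a function $H$ on $\{\pm1\}^n$ and a subset $A$, put
\[
F(H;A)=\frac1\beta\log\sum_{x\in A}e^{\beta H(x)},\qquad F(H)=F(H;\{\pm1\}^n).
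\]
We allow $\beta=\infty$, in which case $F(H;A)=\max_AH$. The functional $F$ is convex and is $1$-Lipschitz in the supremum norm. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Constants $c,C>0$ depend only on $\beta$ and $\eps$, and $n$ is large. An event is \emph{overwhelming} if it fails with probability $O(n^{-D})$ for every $D$. All free energies below have polynomially bounded second moments, so restricting to an overwhelming event changes their expectations by $o(1)$.

Fix $\eps\in(0,1/50]$ and set
\[
k=\lfloor n^{\eps/100}\rfloor,\qquad \kappa=n^{-\eps}k^{-4}.
\]
Let $\cT$ be the set of nonzero forms $T(y)=\sum_{a<b<c}t_{abc}\,y_ay_by_c$ on $\RR^k$ with coefficients in $\{0,\pm1\}$. Put $\tau(T)=\max_{|\theta|=1}T(\theta)$, so that $1/6\le\tau(T)\le k^{3/2}$.

Let $U$ be an $n\times k$ matrix whose columns are unit eigenvectors for the $k$ largest eigenvalues of $W$, and let $U_i$ be its $i$-th row. Let $\theta(x)=U^\top x/|U^\top x|$, or the first basis vector if $U^\top x=0$. For $T\in\cT$ define the field $h(T)$ and the set $A_T$ of suboptimal configurations by
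\[
h(T)_i=\kappa\,T(\sqrt n\,U_i),\qquad A_T=\big\{x:\ |T(\theta(x))|\le(1-k^{-3})\,\tau(T)\big\}.
\]

\begin{theorem}\label{thm:encode}
Let $\beta\in(1,\infty]$. There is a deterministic function $\psi=\psi_n$, nondecreasing on $[0,\infty)$, such that
\begin{equation}\label{eq:gap}
\psi(\kappa\tau)-\psi\big((1-k^{-3})\kappa\tau\big)\ge c\,n^{-1.85\eps}\qquad\text{for all }\tau\in[1/6,k^{3/2}],
\end{equation}
and such that, with probability $1-o(1)$, every $T\in\cT$ satisfies $|h(T)|_\infty\le n^{-\eps}$ and
\begin{align}
\big|F(H_{h(T)})-n\psi(\kappa\tau(T))\big|&\le Cn^{1-2\eps},\label{eq:value}\\
F(H_{h(T)};A_T)&\le F(H_{h(T)})-c\,n^{1-1.85\eps}.\label{eq:bad}
\end{align}
\end{theorem}

\begin{proof}
The statement does not depend on the signs of the columns of $U$, because $\cT$ is invariant under changing the signs of the variables.

We first pass to a model in which the top eigenvectors are independent of the rest of the disorder. Let $Z$ be an $n\times k$ standard Gaussian matrix and $G$ an independent GOE matrix. Let $\Pi$ be the projection onto the column space of $Z$, and define
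\[
W^Z=2\Pi+(\Id-\Pi)G(\Id-\Pi),\qquad H^Z(x)=n|y|^2+\tfrac12\ip{x-Zy}{G(x-Zy)},
\]
where $y=y(x)=Z^\top x/n$.

\begin{lemma}\label{lem:couple}
For any $1\le k\le n^{1/100}$, one can couple $W$ with $(Z,G)$ so that $Z=\sqrt n\,US$ for a symmetric matrix $S$, and so that the following event is overwhelming: $\|S-\Id\|\le n^{-0.49}$, and the three functions $H_0(x)$, $\frac12\ip x{W^Zx}$ and $H^Z(x)$ differ by at most $n^{0.6}$ on $\{\pm1\}^n$.
\end{lemma}

When $Z$ consists of a single column $z$ we write $W^z$ and $H^z$. With $\He(z)$ applied to each coordinate, define
\[
\psi(s)=\frac1n\,\EE F\big(H^z+s\ip{\He(z)}{\cdot}\big).
\]
This function is convex and $C$-Lipschitz. It is even because $H^z(-x)=H^z(x)$, and so it is nondecreasing on $[0,\infty)$. The theorem rests on the contrast between the next two statements. An independent field has a quadratic effect, while the field $\He(z)$ has a larger one.

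\begin{lemma}\label{lem:noise}
Let $g\in\RR^n$ be a standard Gaussian vector independent of $(z,G)$. For $|s|\le1$ and $0<\eta\le1$,
\[
\EE F\big(H^z+\ip{s\He(z)+\eta g}{\cdot}\big)\le n\psi(s)+C(\eta^2n+\sqrt n).
\]
\end{lemma}

\begin{proposition}\label{prop:response}
Let $\beta\in(1,\infty]$. There is $s_0>0$ such that $\psi(s)-\psi(0)\ge c\,s^{7/4}$ for all $s\in[n^{-1/30},s_0]$.
\end{proposition}

These three results are proved in the subsections below. By convexity, the left side of \eqref{eq:gap} is at least $k^{-3}(\psi(\kappa\tau)-\psi(0))$. Since $n^{-1.04\eps}/6\le\kappa\tau\le n^{-\eps}$, the proposition bounds this below by $ck^{-10}n^{-1.75\eps}$. This proves \eqref{eq:gap}.

\medskip\noindent\emph{Step 1: reduction to one direction.}
Let $\Omega$ be the overwhelming event that $\|G\|\le3$, $\|Z\|\le2\sqrt n$ and $\max_{i,a}|Z_{ia}|\le\log n$. Work on $\Omega$ and on the event of Lemma~\ref{lem:couple}. The rows satisfy $|\sqrt nU_i-Z_i|\le n^{-0.48}$. On the cube $[-2\log n,2\log n]^k$, the function $\kappa T$ is $1$-Lipschitz and is bounded by $n^{-\eps}$. This gives the bound on $|h(T)|_\infty$. It also shows that $H_{h(T)}$ is uniformly within $2n^{0.6}$ of the first of the two functions
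\[
\tilde H_T(x)=H^Z(x)+\kappa\sum_iT(Z_i)x_i,\qquad \tilde H_{T,\theta}(x)=H^{Z\theta}(x)+\kappa\sum_iT(Z_i)x_i ,
\]
where $\theta\in\RR^k$ is a unit vector.

Let $\Theta$ be a $1/n$-net of the unit sphere, of size at most $(3n)^k$. To each $x$ assign a point $\theta\in\Theta$ within $1/n$ of $y(x)/|y(x)|$, or of $\theta(x)$ if $y(x)=0$. Then $y(x)=\ip{y(x)}\theta\theta+O(1/n)$, and hence $|\tilde H_T(x)-\tilde H_{T,\theta}(x)|\le C$. Since $y(x)=SU^\top x/\sqrt n$, we also have $\kappa|T(\theta)-T(\theta(x))|\le n^{-0.48}$. Therefore, for every set $A$,
\begin{equation}\label{eq:net}
F(\tilde H_T;A)\le\max_\theta F(\tilde H_{T,\theta})+Ck\log n,
\end{equation}
where the maximum is over the net points assigned to elements of $A$.

\medskip\noindent\emph{Step 2: concentration.}
The set $\Omega$ is convex. On it, $F(\tilde H_T)$ and $F(\tilde H_{T,\theta})$ are $C\sqrt n$-Lipschitz functions of the standard Gaussian variables defining $(Z,G)$. Apply Gaussian concentration to their Lipschitz extensions. Outside an event of probability $e^{-cn^{0.2}}$, each of them is within $n^{0.6}$ of its mean on $\Omega$. There are at most $3^{k^3}(3n)^k$ pairs $(T,\theta)\in\cT\times\Theta$, so with probability $1-o(1)$ this holds for all of them.

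\medskip\noindent\emph{Step 3: the means.}
Fix a unit vector $\theta$, and put $z=Z\theta$ and $s=\kappa T(\theta)$. We claim that
\begin{equation}\label{eq:means}
\EE F(\tilde H_{T,\theta})\le n\psi(s)+Cn^{1-2\eps},\qquad \EE F(\tilde H_T)\ge n\psi(s)-n^{0.6}.
\end{equation}
The matrix $Z'=Z-z\theta^\top$ is independent of $(z,G)$. Since $T$ is a harmonic cubic form, $\EE[T(Z_i)\mid z,G]=T(\theta)\He(z_i)$. Thus, given $(z,G)$, the variables $\delta_i=\kappa T(Z_i)-s\He(z_i)$ are independent and centered.

For the first inequality, let $\delta'$ be a conditionally independent copy of $\delta$. By Jensen's inequality, replacing $\delta$ with $\delta-\delta'$ can only increase the expected free energy. The coordinates of $\delta-\delta'$ are conditionally independent and symmetric, and on an overwhelming event they are at most $2n^{-\eps}$ in absolute value. By the contraction principle for convex functions, we may further replace $\delta-\delta'$ with $3n^{-\eps}g$, at a cost of $o(1)$. Lemma~\ref{lem:noise} now applies.

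For the second inequality, let $\pi$ be the Gibbs measure of $H^z+s\ip{\He(z)}\cdot$, or the point mass at a maximizer if $\beta=\infty$. It is independent of $Z'$. On $\Omega$ we have $|H^Z(x)-H^z(x)|\le C|Z'^\top x|$, and $\EE|Z'^\top x|\le\sqrt{nk}$ for fixed $x$. Also $\ip\delta x$ has conditional mean zero. Using $\pi$ as a trial measure in the Gibbs variational principle for $\tilde H_T$ gives the claim.

\medskip
Now combine the three steps. Take $A=\{\pm1\}^n$ in \eqref{eq:net}, and take a maximizer of $T$ in the second inequality of \eqref{eq:means}. This gives \eqref{eq:value}. Taking $A=A_T$ gives
\[
F(H_{h(T)};A_T)\le n\psi\big((1-k^{-3})\kappa\tau(T)\big)+Cn^{1-2\eps},
\]
and \eqref{eq:bad} follows from \eqref{eq:gap} and \eqref{eq:value}.
\end{proof}

\subsection{The top eigenspace}
\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of a GOE matrix, and let $\lambda'_1\ge\dots\ge\lambda'_{n-k}$ be those of a principal minor of size $n-k$. With $O$ an independent Haar orthogonal matrix, set
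\[
W=O\,\mathrm{diag}(\lambda)\,O^\top,\qquad W'=O\,\mathrm{diag}(2,\dots,2,\lambda')\,O^\top.
\]
Then $W$ is a GOE matrix, and $U$ consists of the first $k$ columns of $O$.

Interlacing gives $\lambda_{j+k}\le\lambda'_j\le\lambda_j$. By rigidity \cite{EYY}, on an overwhelming event every $\lambda_j$ is within $n^{-0.6}$ of the corresponding quantile of the semicircle law. Quantiles whose indices differ by at most $k$ are within $C(k/n)^{2/3}$ of each other. Hence $\|W-W'\|\le n^{-1/2}$.

Let $S$ be independent of the above and distributed as $(Z^\top Z/n)^{1/2}$, and set $Z=\sqrt nUS$. Then $Z$ is a standard Gaussian matrix and $\Pi=UU^\top$. Given $Z$, the matrix $W'-2\Pi$ has the law of $(\Id-\Pi)G(\Id-\Pi)$. We can therefore realize $W'=W^Z$ with $G$ independent of $Z$. The usual bound on the singular values of $Z$ gives $\|S-\Id\|\le n^{-0.49}$. Hence $\|\Pi-ZZ^\top/n\|\le Cn^{-0.49}$, and replacing $\Pi$ with $ZZ^\top/n$ turns $\frac12\ip x{W^Zx}$ into $H^Z(x)$ up to an error $Cn^{0.51}$.
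\end{proof}

\subsection{An independent field has a quadratic effect}
\begin{proof}[Proof of Lemma~\ref{lem:noise}]
If $\beta<\infty$, Jensen's inequality in $g$ gives the bound $n\psi(s)+\beta\eta^2n/2$. If $\beta=\infty$, we generate the field by adding $d=\lceil\eta^2n\rceil$ spins. Extend $G$ and $z$ to dimension $N=n+d$, keeping the variances of the entries. For $I\subseteq[N]$ and $x\in\{\pm1\}^N$, let $\rho_I(x)=\frac1n\sum_{i\in I}x_iz_i$ and
\[
L_I(x,\rho)=n\rho^2+\frac12\sum_{i,j\in I}G_{ij}(x_i-\rho z_i)(x_j-\rho z_j)+s\sum_{i\in I}\He(z_i)x_i .
\]
Then $\EE\max_xL_I(x,\rho_I(x))=n\psi(s)$ whenever $|I|=n$. Let $f$ be the same expectation for $I=[N]$. On an overwhelming event, all the $\rho_I$ are bounded and every $L_I$ is $Cn$-Lipschitz in $\rho$ on bounded sets.

Let $x$ be a maximizer for $[N]$, let $\rho=\rho_{[N]}(x)$, and let $I$ be a uniformly random subset of size $n$. Then $\EE_I|\rho_I(x)-\rho|\le C(d/n+n^{-1/2})$. Averaging $L_I(x,\rho)$ over $I$ multiplies the off-diagonal, diagonal and field sums by factors $1-O(d/n)$, and each of these sums is $O(n)$. Thus $f\le n\psi(s)+C(d+\sqrt n)$.

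For a lower bound on $f$, take $x=(x',\mathbf 1)$ with $x'\in\{\pm1\}^n$. Write $z=(z',z'')$, let $G_{12}$ be the $n\times d$ off-diagonal block, and put $\rho=\rho_{[n]}(x)$. Up to an error whose supremum over $x'$ has mean $O(\sqrt n)$,
\[
L_{[N]}(x,\rho_{[N]}(x))=L_{[n]}(x,\rho)+\ip{x'}{G_{12}\mathbf 1}-\rho\ip{x'-\rho z'}{G_{12}z''}.
\]
The error collects the change in $\rho$, the terms that involve only the new spins, and $\rho\ip{z'}{G_{12}\mathbf1}$. The last displayed term is linear in $z''$, which appears nowhere else on the right, so Jensen's inequality lets us drop it. Finally, $G_{12}\mathbf 1$ is an independent Gaussian field of variance $d/n\ge\eta^2$. Hence $f+C\sqrt n$ is at least the left side of the lemma.
\end{proof}

\subsection{The response is superquadratic}
We begin with the facts that we use about the Parisi formula. For $\beta<\infty$, let $\gamma/\beta$ be the distribution function of the Parisi measure. For $\beta=\infty$, let $\gamma$ be the zero-temperature minimizer, a nondecreasing integrable function on $[0,1)$ \cite{AC17}. With primes denoting derivatives in $x$, let
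\[
\partial_q\Phi+\tfrac12\big(\Phi''+\gamma(q)\Phi'^2\big)=0,\qquad \Phi(1,x)=\beta^{-1}\log(2\cosh\beta x),
\]
where $\Phi(1,x)=|x|$ if $\beta=\infty$. For a Brownian motion $B$, define
\[
\cP=\Phi(0,0)-\frac12\int_0^1q\gamma(q)\,dq,\qquad dX_q=\gamma(q)M_q\,dq+dB_q,\quad X_0=0,\quad M_q=\Phi'(q,X_q).
\]
\begin{enumerate}
\item[(P1)] For every $n$, $\EE F(H_0)\le n\cP$ \cite{Guerra,AC17}.
\item[(P2)] The function $\Phi(q,\cdot)$ is even, convex and $1$-Lipschitz. Its spatial derivatives of positive order are bounded and jointly continuous on $[0,q']\times\RR$ for each $q'<1$, and also for $q'=1$ if $\beta<\infty$. The process $M$ is a martingale, with $dM_q=\Phi''(q,X_q)\,dB_q$ \cite{AC15,CHL}.
\item[(P3)] For $1<\beta<\infty$, the support of the Parisi measure is an interval $[0,q_*]$ with $0<q_*<1$ \cite{Lopatto}. For $\beta=\infty$, the support of $d\gamma$ is $[0,1)$ \cite{ChenHB,OAIsupp}, and we put $q_*=1$.
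\item[(P4)] The optimality conditions \cite{JT,CHL,EMS21}, together with (P3), give $\EE M_q^2=q$ for $q\le q_*$. For $\beta<\infty$ they also give $\int_{q_*}^q(\EE M_t^2-t)\,dt\le0$ for $q\in[q_*,1]$.
\end{enumerate}

Put $b(q)=\EE\Phi''(q,X_q)$. It\^o's formula and (P4) give, for $q<q_*$,
\[
\EE\big[\Phi(q,X_q)-X_qM_q\big]=\Phi(0,0)-\frac12\int_0^qt\gamma(t)\,dt-\int_0^qb .
\]
If $\beta<\infty$, then $\Phi(q,x)=\beta^{-1}\log(2\cosh\beta x)+\beta(1-q)/2$ for $q\ge q_*$. Write $\mathsf s(m)$ for the entropy of a sign with mean $m$. Letting $q\to q_*$, we obtain
\begin{equation}\label{eq:tap}
\cP=\int_0^{q_*}b+\frac1\beta\,\EE\,\mathsf s(M_{q_*})+\frac\beta4(1-q_*)^2 .
\end{equation}
If $\beta=\infty$, convexity gives $\Phi(q,x)-x\Phi'(q,x)\le\Phi(q,0)$, which tends to $0$ as $q\to1$. In that case $\cP\le\int_0^1b$, and $M_1\in\{\pm1\}$ by (P4).

\begin{lemma}\label{lem:small}
We have $0\le b\le1$ on $[0,q_*)$. For small $q=r^2$,
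\[
b(q)\ge1-Cq^2,\qquad \EE\big[M_q\He(B_q/r)\big]\le-cr^3 .
\]
\end{lemma}
\begin{proof}
Differentiating $\EE M_q^2=q$ gives $\EE\Phi''(q,X_q)^2=1$, so $0\le b\le1$. Since $\Phi''$ is even in $x$,
\[
1-b\le1-b^2=\mathrm{Var}\,\Phi''(q,X_q)\le C\,\EE X_q^4\le Cq^2 .
\]
Let $Y$ solve the linear equation $dY_q=\gamma(q)\Phi''(q,0)Y_q\,dq+dB_q$, with $Y_0=0$. We have $|\Phi'(q,x)-\Phi''(q,0)x|\le C|x|^3$. By Gronwall's inequality, $X_q-Y_q=O(q^{5/2})$ and $X_q-B_q=O(q^{3/2})$ in every $L^p$. Taylor expansion then gives, in $L^2$,
\[
M_q=\Phi''(q,0)Y_q+\tfrac16\Phi''''(q,0)B_q^3+O(r^5).
\]
The variable $Y_q$ is linear in $B$, so it is orthogonal to $\He(B_q/r)$. The expectation in the lemma is therefore $\Phi''''(q,0)r^3+O(r^5)$. We show in Appendix~\ref{app} that $\Phi''''(0,0)<0$.
\end{proof}

At positive temperature we need one more lemma, proved in Section~\ref{sec:top}. For $m\in(-1,1)^n$, let $p_m$ be the product measure on $\{\pm1\}^n$ with mean $m$, and write $\bar x=x-m$.

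\begin{lemma}\label{lem:top}
Let $1<\beta<\infty$, and let $m$ have independent coordinates distributed as $M_{q_*}$. Let $A$ be a random set with $p_m(A)\ge1/2$, and let $G'$ be a GOE matrix independent of $(m,A)$. Then $\EE\log L_A(G')\ge-Cn^{0.8}$, where
\[
L_A(G')=\sum_{x\in A}p_m(x)\exp\Big(\frac\beta2\ip{\bar x}{G'\bar x}-\frac{\beta^2}{4n}|\bar x|^4\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:response}]
By (P1) and Lemma~\ref{lem:couple} with $k=1$, we have $\psi(0)\le\cP+Cn^{-0.4}$. We will show that for $n^{-1/110}\le r\le r_0$, where $r_0$ is a small constant, and $0\le s\le1$,
\begin{equation}\label{eq:goal}
\psi(-s)\ge\cP+csr^3-Cr^7-Cn^{-0.2}.
\end{equation}
Choosing $r$ to be a small constant times $s^{1/4}$ then proves the proposition.

The plan is to build a magnetization $m$ from independent copies of $M$, and to build the matrix around it. The part of $M$ up to time $r^2$ is placed, as far as possible, along the top eigenvector.

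\medskip\noindent\emph{Step 1: a partition.}
Put $q_0=r^2$, $z=B_{q_0}/r$ and $a=\EE[M_{q_0}z]=r^{-1}\int_0^{q_0}b$. Let
\[
\Delta_0=\EE(M_{q_0}-az)^2=r^2-a^2 .
\]
The first estimate of Lemma~\ref{lem:small} gives $\Delta_0\le Cr^6$. The second, with the Cauchy--Schwarz inequality, gives $\Delta_0\ge cr^6$.

Let $L$ be the first integer with $(1-r)^L\le r$. For $1\le j\le L$, put $\Delta_j=(1-r)^j\Delta_0$ and $q_j=q_{j-1}+\Delta_j$. Then $q_L\le2r^2$. Divide $[q_L,q_*]$ into equal intervals of length between $\Delta_L/2$ and $\Delta_L$. We obtain points $q_0<\dots<q_K=q_*$ and lengths $\Delta_j=q_j-q_{j-1}$ with
\[
\Delta_0\ge\Delta_1\ge\dots\ge\Delta_K\ge cr^7,\qquad K\le Cr^{-7}.
\]
Let $b_j$ be the average of $b$ over $[q_{j-1},q_j]$. We claim that
\begin{equation}\label{eq:energy}
E:=a^2+\sum_{j=1}^K\sqrt{\Delta_{j-1}\Delta_j}\,b_j\ \ge\ \int_0^{q_*}b-Cr^7 .
\end{equation}
Indeed, $\sqrt{\Delta_{j-1}\Delta_j}\ge\Delta_j$ for all $j$. For $j\le L$ we have moreover $\sqrt{\Delta_{j-1}\Delta_j}\ge(1+r/2)\Delta_j$ and $b_j\ge1-Cr^4$. Since $\sum_{j=1}^L\Delta_j\ge(1-r)^2\Delta_0/r$, it follows that
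\[
E\ge a^2+\tfrac12(1-Cr)\Delta_0+\int_{q_0}^{q_*}b .
\]
Finally, $a^2+\Delta_0/2=(a^2+r^2)/2\ge ar=\int_0^{q_0}b$, and $r\Delta_0\le Cr^7$.

\medskip\noindent\emph{Step 2: the matrix.}
Define
\[
v_0=M_{q_0}-az,\qquad v_j=M_{q_j}-M_{q_{j-1}},\qquad g_j=\Delta_j^{-1/2}(B_{q_j}-B_{q_{j-1}})\qquad(1\le j\le K).
\]
The variables $z,v_0,\dots,v_K$ are orthogonal in $L^2$, and $\EE v_j^2=\Delta_j$. Also $\EE v_jg_j=\sqrt{\Delta_j}\,b_j$, and $\EE v_lg_j=0$ for $l>j$.

Take $n$ independent copies of $B$, and from now on use the same letters for the resulting vectors in $\RR^n$. Let $m=az+\sum_{j=0}^Kv_j$, whose coordinates are independent copies of $M_{q_*}$. Apply the Gram--Schmidt procedure to $z,v_0,\dots,v_K$ to obtain unit vectors $\hat z,w_0,\dots,w_K$. If a vector lies in the span of its predecessors, make an arbitrary choice depending only on them. Let $P_j$ be the projection onto the orthogonal complement of $\hat z,w_0,\dots,w_j$. Take independent standard Gaussians $\xi_0,\dots,\xi_K$, an independent standard Gaussian vector $g_{K+1}$, and an independent GOE matrix $G'$. Set
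\begin{align*}
W'&=R+P_KG'P_K,\\
R&=2\hat z\hat z^\top+\frac1{\sqrt n}\sum_{j=0}^K\Big(\sqrt2\,\xi_jw_jw_j^\top+w_j(P_jg_{j+1})^\top+(P_jg_{j+1})w_j^\top\Big).
\end{align*}

The pair $(z,W')$ has exactly the law of $(z,W^z)$. To see this, note that $w_j$ and $P_j$ depend only on the Brownian motions up to time $q_j$, and that $g_{j+1}$ is independent of this past. The $j$-th summand is therefore distributed as the row and column in direction $w_j$ of a GOE matrix compressed to the span of $w_j$ and the range of $P_j$. By backward induction on $j$, the later terms form a GOE matrix compressed to the range of $P_j$, even conditionally on $g_{j+1}$ and $\xi_j$. Hence, given $z$, the matrix $W'-2\hat z\hat z^\top$ is a GOE matrix compressed to $z^\perp$.

By Lemma~\ref{lem:couple}, we conclude that $n\psi(-s)\ge\EE F(H)-Cn^{0.6}$, where
\[
H(x)=\tfrac12\ip x{W'x}-s\ip{\He(z)}x .
\]

\medskip\noindent\emph{Step 3: the energy of $m$.}
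The coordinates of $z$, $v_j/\sqrt{\Delta_j}$ and $g_j$ have subgaussian norm at most $Cr^{-7/2}$. By Bernstein's inequality, on an overwhelming event all inner products between these vectors, divided by $n$, are within $\zeta=r^{-7}n^{-1/2}\log n$ of their means. Note that $K^2\zeta\le n^{-0.3}$.

On this event $|w_j-v_j/\sqrt{n\Delta_j}|\le C\sqrt K\zeta$. Moreover $P_jm=P_j\sum_{l>j}v_l$, and this differs from $\sum_{l>j}v_l$ by at most $CK\zeta\sqrt n$ in norm. Consequently $\ip m{\hat z}=\sqrt n\,(a+O(K\zeta))$, and for $j<K$,
\[
\ip m{w_j}=\sqrt n\big(\sqrt{\Delta_j}+O(K\zeta)\big),\qquad \ip{P_jm}{g_{j+1}}=n\big(\sqrt{\Delta_{j+1}}\,b_{j+1}+O(K\zeta)\big).
\]
We have $P_Km=0$, and the terms containing $\xi_j$ contribute $O(\sqrt n\log n)$ in total. Therefore $\frac12\ip m{W'm}=nE+O(n^{0.7})$. Since $M$ is a martingale, Lemma~\ref{lem:small} gives $\EE\ip{\He(z)}m\le-cr^3n$. With \eqref{eq:energy}, we obtain
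\begin{equation}\label{eq:Hm}
\frac1n\,\EE H(m)\ge\int_0^{q_*}b+csr^3-Cr^7-Cn^{-0.3}.
\end{equation}
If $\beta=\infty$, then $m\in\{\pm1\}^n$ and $\cP\le\int_0^1b$, so \eqref{eq:goal} follows.

\medskip\noindent\emph{Step 4: positive temperature.}
Let $f=\beta(Rm-s\He(z))-\operatorname{artanh}m$, which does not depend on $G'$. Since $W'm=Rm$,
\[
\beta H(x)-\log p_m(x)=\beta H(m)+\sum_i\mathsf s(m_i)+\ip f{\bar x}+\frac\beta2\ip{\bar x}{W'\bar x}.
\]
Let $A$ be the set of $x$ such that
\[
|(\Id-P_K)\bar x|\le n^{1/4},\qquad|\ip f{\bar x}|\le n^{0.6},\qquad\big||\bar x|^2-n(1-q_*)\big|\le n^{0.6}.
\]
The coordinates of $\operatorname{artanh}m$ are copies of $\beta X_{q_*}$, which is subgaussian. So on an overwhelming event independent of $G'$, we have $\|R\|\le C$, $|f|^2\le Cn$ and $|m|^2=nq_*+O(n^{0.55})$. As $\Id-P_K$ has rank $K+2\le n^{0.1}$, Chebyshev's inequality gives $p_m(A)\ge1/2$ on this event. Off the event, redefine $A$ to be the whole cube.

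Since $P_KRP_K=0$, on an overwhelming event we have $\ip{\bar x}{W'\bar x}=\ip{\bar x}{G'\bar x}+O(n^{3/4})$ for all $x\in A$. Summing over $A$ gives
\[
\beta F(H)\ge\beta H(m)+\sum_i\mathsf s(m_i)+\frac{\beta^2}4n(1-q_*)^2+\log L_A(G')-Cn^{3/4}.
\]
Take expectations, and apply \eqref{eq:Hm}, Lemma~\ref{lem:top} and \eqref{eq:tap}. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The free energy around a magnetization}\label{sec:top}
Lemma~\ref{lem:top} is a quantitative lower bound on the TAP correction, in the spirit of \cite{CPS}. The first part of the proof follows the argument of El Alaoui and Krzakala \cite{EK} for the spiked Wigner model.

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Let $\mathsf Q$ be the GOE law. Given $m$, let $\mathsf P$ be the law of $G'+\beta\bar x_*\bar x_*^\top/n$ with $x_*\sim p_m$. Then $d\mathsf P/d\mathsf Q$ is the function $L_A$ with $A$ equal to the whole cube. We first show that
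\begin{equation}\label{eq:KL}
\EE\,\KL(\mathsf P\|\mathsf Q)\le n^{0.6}.
\end{equation}

Evaluating $d\mathsf P/d\mathsf Q$ at $G'+\beta\bar x_*\bar x_*^\top/n$ adds $\beta^2n\rho^2/2$ to the exponent, where $\rho=\ip{\bar x}{\bar x_*}/n\in[-4,4]$. For $t$ in a grid of mesh $n^{-1/2}$ in $[-4,4]$, we have $\rho^2/2\le\max_t(t\rho-t^2/2)+1/n$. Thus the left side of \eqref{eq:KL} is at most $\EE\max_tY_t+C\log n$, where
\[
Y_t=\log\sum_xp_m(x)\exp\Big(\frac\beta2\ip{\bar x}{G'\bar x}-\frac{\beta^2}{4n}|\bar x|^4+\beta^2t\ip{\bar x}{\bar x_*}\Big)-\frac{\beta^2nt^2}2 .
\]
Interpolate between the Gaussian process $\frac\beta2\ip{\bar x}{G'\bar x}$ and the linear process $\beta\sqrt{|t|}\ip g{\bar x}$, subtracting half of the variance from each. Let $\rho'=\ip{\bar x^1}{\bar x^2}/n$ be the overlap of two replicas. By Gaussian integration by parts, the derivative toward the quadratic process is an average of $-\frac{\beta^2n}4(\rho'^2-2|t|\rho')$, which is at most $\beta^2nt^2/4$. Hence
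\[
\EE[Y_t\mid m,x_*]\le\sum_i\varphi_t(m_i,x_{*i})-\frac{\beta^2nt^2}4,
\]
where, for a single spin,
\[
\varphi_t(m,x_*)=\EE_g\log\sum_{x=\pm1}p_m(x)\exp\Big(\beta\sqrt{|t|}\,g\bar x+\beta^2t\,\bar x\bar x_*-\frac{\beta^2|t|}2\bar x^2\Big).
\]

For $t\ge0$, the mean $D(t)=\EE\varphi_t$ is the relative entropy of the observation $\beta\sqrt t\,\bar x_*+g$ with respect to $g$, conditionally on $m$. For $t<0$, the same log-likelihood ratio is evaluated at $-\beta\sqrt{|t|}\,\bar x_*+g$. The variational formula for relative entropy and the symmetry of $g$ then give $\EE\varphi_t\le D(|t|)$.

View the observation as the process $\beta t\bar x_*+B_t$. The posterior mean of $x_*$ is the hyperbolic tangent of a process $V$ that starts at $\operatorname{artanh}m$ and solves $dV=\beta^2\tanh(V)\,dt+\beta\,d\tilde B$, where $\tilde B$ is a Brownian motion. This is the equation of $\beta X_{q_*+t}$, so the posterior mean is distributed as $M_{q_*+t}$. We use the same equation to extend $M$ beyond time $1$. Girsanov's formula now gives
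\[
D(t)-\frac{\beta^2t^2}4=\frac{\beta^2}2\int_{q_*}^{q_*+t}(\EE M_q^2-q)\,dq\le0,
\]
by (P4) and the fact that the integrand is nonpositive for $q\ge1$.

The function $\varphi_t$ is bounded, and $Y_t$ is $C\sqrt n$-Lipschitz in the standard Gaussian variables defining $G'$. Hoeffding's inequality and Gaussian concentration give $\EE\max_tY_t\le C\sqrt{n\log n}$, which proves \eqref{eq:KL}.

Now fix $(m,A)$, and let $\mathsf P_A$ be the law $\mathsf P$ conditioned on $x_*\in A$. Its density with respect to $\mathsf Q$ is $L_A/p_m(A)$. The chain rule for relative entropy gives $p_m(A)\KL(\mathsf P_A\|\mathsf Q)\le\KL(\mathsf P\|\mathsf Q)+\log2$. The function $\log L_A$ is $C\sqrt n$-Lipschitz, and its mean under $\mathsf P_A$ is at least $\log p_m(A)\ge-\log2$. Talagrand's transport inequality \cite{Talagrand} therefore yields
\[
\EE_{\mathsf Q}\log L_A\ge-\log2-C\sqrt{n\,(\KL(\mathsf P\|\mathsf Q)+1)} .
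\]
Average over $(m,A)$ and use \eqref{eq:KL}.
\end{proof}

\section{Consequences for sampling and optimization}\label{sec:hard}
Put $E_n=n^{1-1.9\eps}$. We consider the following tasks for a randomized algorithm with input $(W,h)$.
\begin{enumerate}
\item[(a)] For $\beta<\infty$, output a sample whose law $\pi$ satisfies $\|\pi-\nu_h\|_{TV}\le0.99$.
\item[(b)] For $\beta<\infty$, output a sample whose law $\pi$ satisfies $\KL(\pi\|\nu_h)\le E_n$.
\item[(c)] With probability at least $2/3$, output a number within $E_n$ of $F(H_h)$.
\item[(d)] For $\beta=\infty$, with probability at least $0.01$, output $x$ with $H_h(x)\ge\max H_h-E_n$.
\end{enumerate}
We say that an algorithm \emph{solves a task for weak fields} if, for all large $n$, with probability at least $2/3$ over $W$, it performs the task for every $h$ with $|h|_\infty\le n^{-\eps}$.

Inputs are given to $n$ bits of precision. This truncation changes the Hamiltonian by an exponentially small amount. With probability $1-o(1)$ the eigenvalue gaps of $W$ are at least inverse polynomial, so $U$ can be computed to exponential accuracy in polynomial time. We ignore these errors below.

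\begin{theorem}\label{thm:hard}
Let $\beta\in(1,\infty]$ and $\eps\in(0,1/50]$. If a polynomial-time algorithm solves one of the tasks \textup{(a)--(d)} for weak fields, then $\mathrm{NP}=\mathrm{RP}$. If it does so with the help of polynomially many bits of advice, depending arbitrarily on $W$, then $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{theorem}

\begin{proof}
We reduce from the clique problem, using the cubic form of Nesterov \cite{Nesterov}. Consider a graph with $v$ vertices, edge set $\mathcal E\ne\emptyset$ and clique number $\omega$. Choose $n$ polynomial in $v$ so that $k\ge v^2$, and let
\[
T=\sum_{\{i,j\}\in\mathcal E}y_iy_jy_{ij}\in\cT ,
\]
with one variable for each vertex and one for each edge. The Motzkin--Straus theorem \cite{MS} states that the maximum of $\sum_{\{i,j\}\in\mathcal E}p_ip_j$ over probability vectors $p$ is $\frac12(1-1/\omega)$. Optimizing first over the edge variables gives
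\[
\tau(T)=\tau_\omega:=\sqrt{\tfrac2{27}\big(1-\tfrac1\omega\big)} .
\]
For $2\le j\le v$ we have $\tau_{j-1}\le(1-\frac1{2v^2})\tau_j<(1-k^{-3})\tau_j$.

Draw $W$, compute $U$ and $h(T)$, and run the algorithm. With probability at least $2/3-o(1)$, the matrix $W$ satisfies both the algorithm's guarantee and the conclusion of Theorem~\ref{thm:encode}. Fix such a $W$.

For $\beta<\infty$, \eqref{eq:bad} gives $\nu_{h(T)}(A_T)\le\exp(-cn^{1-1.85\eps})$. In case (a), the output therefore lies outside $A_T$ with probability at least $0.01-o(1)$. In case (b) it does so with probability $1-o(1)$, because
\[
\pi(A_T)\log\frac1{\nu_{h(T)}(A_T)}\le\KL(\pi\|\nu_{h(T)})+\log2 .
\]
In case (d), \eqref{eq:bad} shows that every successful output lies outside $A_T$. Any $x\notin A_T$ satisfies $|T(\theta(x))|>(1-k^{-3})\tau_\omega$, while every $x$ satisfies $|T(\theta(x))|\le\tau_\omega$. So the test $|T(\theta(x))|>(1-k^{-3})\tau_j$ never passes if $\omega<j$, and it passes with probability bounded below if $\omega\ge j$. This places the clique problem in RP.

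In case (c), also run the algorithm on the forms associated with the complete graphs on $j=2,\dots,v$ vertices, using the same $W$. Take medians of repeated runs to make all the estimates reliable. By \eqref{eq:gap}, the numbers $n\psi(\kappa\tau_j)$ are separated by $cn^{1-1.85\eps}$, which is much larger than $E_n+Cn^{1-2\eps}$. By \eqref{eq:value}, the estimate for our graph is then closest to the estimate for $j=\omega$. Thus $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$ \cite{Ko}.

Finally, Theorem~\ref{thm:encode} holds for all $T$ simultaneously. For the last assertion we may therefore fix one suitable $W$ for each $n$ and build it, with its advice, into a circuit. Randomized circuits of polynomial size can be derandomized.
\end{proof}

\section{High temperature}\label{sec:high}
We now show that for $\beta<1$ no field has more than a quadratic effect, however it depends on $W$.

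\begin{theorem}\label{thm:high}
Let $0<\beta<1$. With probability $1-o(1)$, for all $h\in\RR^n$,
\[
0\le F(H_h)-F(H_0)\le C\big(|h|^2+n^{0.7}\big).
\]
Consequently, tasks \textup{(b)} and \textup{(c)} are solvable for weak fields in polynomial time.
\end{theorem}

\begin{proof}
Let $\mathcal Z=e^{\beta F(H_0)}$, so that $\EE\mathcal Z=2^ne^{\beta^2n/4}$. By \cite{ALR}, with probability $1-o(1)$ we have $|\log(\mathcal Z/\EE\mathcal Z)|\le\log n$. For an $\ell$-tuple of configurations, let $Q$ be the matrix with zero diagonal and off-diagonal entries $\ip{x^a}{x^b}/n$, and let $|Q|$ be its Frobenius norm. We claim that for some $\delta\in(0,1)$, with probability $1-o(1)$,
\begin{equation}\label{eq:replica}
\nu_0^{\otimes\ell}(|Q|>\delta)\le e^{-cn}\qquad\text{for all }\ell\le17n^{0.3}.
\end{equation}

If $|Q|>\delta$, pass to a minimal subtuple with this property. Either it is a pair, or averaging over the removal of one element shows that it has $|Q|^2\le3\delta^2$. For a fixed tuple of size $\ell$,
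\[
\EE\prod_ae^{\beta H_0(x^a)}=\exp\big(\beta^2n(\ell+|Q|^2)/4\big).
\]
Under the uniform measure, a pair has a prescribed matrix $Q$ with probability at most $e^{-n|Q|^2/4}$. For a longer tuple, let $\xi$ be uniform on $\{\pm1\}^\ell$. When $|Q|$ is small, hypercontractivity gives $\log\EE e^{\ip\xi{Q\xi}/2}\le|Q|^2/4+C|Q|^3$. The Chernoff bound then shows that a prescribed $Q$ has probability at most $\exp(-n|Q|^2/4+Cn|Q|^3)$. Choose $\delta$ small in terms of $1-\beta^2$. There are only $e^{o(n)}$ choices of $\ell$, of the subtuple and of its matrix $Q$, so Markov's inequality gives \eqref{eq:replica}.

Now let $h$ be arbitrary. Let $m$ be the mean of $\nu_h$, and put $q=|m|^2/n$. We have
\[
F(H_h)-F(H_0)=\ip hm-\beta^{-1}\KL(\nu_h\|\nu_0).
\]
If $q<n^{-0.3}$, the right side is at most $|h|^2+n^{0.7}$. Otherwise take $\ell=\lceil16/q\rceil$ independent samples from $\nu_h$, and let $\hat x$ be their average. The variable $\ip{\hat x}m/(|m|\sqrt n)$ has mean $\sqrt q$ and variance at most $q/16$. With probability at least $3/4$ we thus have $|\hat x|^2\ge nq/4$, and then $|Q|\ge\ell|\hat x|^2/n-1\ge3$. Comparison with \eqref{eq:replica} gives $\ell\,\KL(\nu_h\|\nu_0)\ge cn$, so $\KL(\nu_h\|\nu_0)\ge c|m|^2$. The upper bound follows from $|h||m|-c|m|^2\le C|h|^2$. The lower bound is Jensen's inequality, since $\nu_0$ has mean zero.

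For a weak field, the upper bound is $O(n^{1-2\eps})=o(E_n)$. Task (c) is therefore solved by the number $n(\beta^{-1}\log2+\beta/4)$. For task (b), sample from $\nu_0$ to total variation error $1/n$ \cite{OAIgap,DHMR}, and multiply the result by a random sign. The output law $\pi$ has mean zero, and $\KL(\pi\|\nu_0)\le C$ because $\min\nu_0\ge e^{-Cn}$. Hence
\[
\KL(\pi\|\nu_h)=\KL(\pi\|\nu_0)+\beta\big(F(H_h)-F(H_0)\big)=o(E_n).\qedhere
\]
\end{proof}

Together, Theorems~\ref{thm:hard} and~\ref{thm:high} locate the computational threshold of tasks (b) and (c) at $\beta=1$.

\section{Some examples}\label{sec:examples}
\paragraph{A product of three eigenvectors.} Take $T=y_1y_2y_3$, so that $h_i=\kappa n^{3/2}u_1(i)u_2(i)u_3(i)$. For every $\beta>1$, Proposition~\ref{prop:response}, Lemma~\ref{lem:couple} and \eqref{eq:value} show that with probability $1-o(1)$,
\[
F(H_h)-F(H_0)\ge cn^{1-1.82\eps},\qquad\text{while}\qquad|h|^2\le n^{1-2\eps}.
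\]
The quadratic bound of Theorem~\ref{thm:high} thus fails by a power of $n$ throughout the spin glass phase.

\paragraph{Quadratic optimization on the hypercube.} In zero field, the ground state energy can be approximated within any fixed relative error in polynomial time \cite{Montanari}, and a fully polynomial approximation algorithm has recently been given \cite{HCKO}. Since $\max H_h$ is of order $n$, case (d) of Theorem~\ref{thm:hard} shows that, unless $\mathrm{NP}=\mathrm{RP}$, no fully polynomial scheme tolerates an arbitrary linear term with coefficients at most $n^{-1/50}$.

\begin{remark}
The hard fields depend on $W$, and this is essential to the reduction. We do not prove hardness for $h=0$ or for fields independent of $W$. We also do not treat $\beta=1$. For $\beta<1$ our positive result concerns tasks (b) and (c). It does not settle whether sampling in total variation is possible for all weak fields throughout that range; for $\beta<1/4$ this follows from \cite{EKZ}.
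\end{remark}

\appendix
\section{The fourth derivative of the Parisi solution}\label{app}
We prove that $\Phi''''(0,0)<0$. The function $w=-\Phi'''$ is odd in $x$ and solves
\[
\partial_qw+\tfrac12w''+\gamma\Phi'w'+3\gamma\Phi''w=0 .
\]
Start $X$ at $x>0$ at time $q$, and let $\sigma$ be its hitting time of $0$. The Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
w(q,x)=\EE\Big[w(q',X_{q'})\exp\Big(3\int_q^{q'}\gamma(t)\Phi''(t,X_t)\,dt\Big);\ \sigma>q'\Big]
\end{equation}
for $q<q'<1$, and also for $q'=1$ if $\beta<\infty$.

First, $w\ge0$ on the positive half-line. This concavity of $\Phi'$ is known (see for example \cite{Lopatto}), and for $\beta<\infty$ it follows from \eqref{eq:FK} with $q'=1$. For $\beta=\infty$, the function $\Phi$ is the uniform limit, as $\lambda\to\infty$, of the solutions with coefficient $\min(\gamma,\lambda)$ and terminal condition $\lambda^{-1}\log(2\cosh\lambda x)$. These are convex, so their first derivatives converge, and the concavity passes to the limit.

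Next, $w(1/2,\cdot)$ does not vanish identically on $(0,\infty)$. Otherwise the bounded odd function $\Phi'(1/2,\cdot)$ would be linear, hence zero, which contradicts $\Phi(1/2,x)\ge|x|$. So $w(1/2,\cdot)\ge c$ on some interval $I\subset(0,\infty)$.

Finally, start $X$ at $x\in(0,1)$ at time $0$. Up to time $\min(\sigma,1/2)$, its drift is nonnegative and bounded. By comparison with Brownian motion, it reaches $1$ before time $\min(\sigma,1/4)$ with probability at least $cx$. By Girsanov's theorem, it then stays positive and lies in $I$ at time $1/2$ with conditional probability at least $c$. Since $\Phi''\ge0$, formula \eqref{eq:FK} with $q'=1/2$ gives $w(0,x)\ge cx$. Therefore $\Phi''''(0,0)\le-c$.

\end{document}
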